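\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}[section]
\floatname{algorithm}{Algorithm}

\newcommand{\link}[2]{\langle #1,#2\rangle}

\title{Fully dynamic recognition of proper circular-arc graphs\\ by cutting and pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soulignac proved that a proper circular-arc (PCA) graph on $n$ vertices can be recognized and represented dynamically in $O(\log n)$ time per edge update and $O(d+\log n)$ time per update of a vertex of degree $d$, with connectivity and co-connectivity queries answered in $O(\log n)$ time. We give a short proof of this theorem. The model is kept as a circular word, and one lemma replaces the separate analyses of the updates. Once twins are set aside, if the new graph is PCA, then one of its models arises by cutting the old word in $O(1)$ places and pasting the pieces together again. Each way of pasting can be tested on $O(1)$ vertices. The proof needs no forbidden subgraphs, no uniqueness theorem, and no algorithm for proper interval graphs.

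\vspace*{3mm}\noindent{\bf Keywords: dynamic recognition, proper circular-arc graphs, circular words, co-connectivity.}
\end{abstract}

\section{Introduction}

In the \emph{fully dynamic recognition problem} for a class of graphs, a graph $G$ of the class undergoes a sequence of updates. An update inserts or removes either an edge, or a vertex with its incident edges. The algorithm must reject the updates that would take $G$ out of the class, and keep a representation of $G$ through all the others. Throughout, $n$ is the current number of vertices of $G$, and $d$ is the degree of the vertex being inserted or removed.

A \emph{proper circular-arc (PCA) graph} is the intersection graph of a family of arcs of a circle, none properly contained in another. If the arcs can be chosen to leave a point uncovered, it is a \emph{proper interval graph}.

Deng, Hell, and Huang~\cite{DHH} recognized both classes in linear time. Hell, Shamir, and Sharan~\cite{HSS} solved the fully dynamic problem for proper interval graphs, and Soulignac~\cite{Sou} obtained the same bounds for PCA graphs. His later certifying algorithm~\cite{SouCert} builds on~\cite{Sou} and treats vertex updates only. We know of no other proof of the main theorem of~\cite{Sou}.

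That proof determines, for each kind of update, exactly when the update is feasible and how the representation changes. It rests on Tucker's forbidden subgraphs~\cite{Tucker}, on the uniqueness theorems of Roberts~\cite{Roberts} and Huang~\cite{Huang}, and on the algorithm of~\cite{HSS}. Edge insertion alone takes five lemmas and has an exceptional six-vertex configuration.

In this article we prove the same theorem without classifying the feasible updates. That is, we give a deterministic algorithm that uses $O(n)$ space and, in the worst case, spends
\begin{itemize}
 \item $O(\log n)$ time to insert or remove an edge,
 \item $O(d+\log n)$ time to insert or remove a vertex, and
 \item $O(\log n)$ time to decide whether two vertices lie in the same component, or in the same co-component.
\end{itemize}
We locate $O(1)$ places at which the model may have to be cut, and then try every way of pasting the pieces. The insertion and the removal of an edge thus become the same operation, and vertex insertion uses the same routine. The only outside facts required are Tucker's normal form for PCA models and the usual operations on balanced trees. The price of the exhaustive search is a large constant factor. The $O(1)$ bounds per edge that~\cite{Sou} proves for insertion-only and removal-only sequences are separate theorems, and we do not reprove them.

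Several ingredients have earlier sources. Grouping twins into blocks, and answering connectivity queries with balanced trees, come from~\cite{DHH,HSS}. The description of co-components by pairs of ranges, and the interleaving of two models, appear in~\cite{Huang,Sou}. The two bounds ``at most three'' in Lemmas~\ref{lem:removal} and~\ref{lem:few} have counterparts in~\cite{Sou}. Lemma~\ref{lem:persist} is a local version of the uniqueness theorems of~\cite{Roberts,Huang}; see~\cite{KKV} for another approach to them. Reversing factors of circular words is a standard tool for circle graphs~\cite{Bouchet}. Everything we use from this list is proved below. What we add is the bounded search justified by Lemmas~\ref{lem:paste} and~\ref{lem:sample}.

Section~\ref{sec:prelim} introduces models and their elementary properties. Section~\ref{sec:ds} describes the data structure. Sections~\ref{sec:removal} and~\ref{sec:extension} show how to shrink and how to extend a stored model, and Section~\ref{sec:dynamic} assembles the dynamic algorithm from these two operations. Section~\ref{sec:remarks} closes with some remarks.

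\section{Preliminaries}\label{sec:prelim}

We write $N(x)$ and $N[x]$ for the open and closed neighborhoods of $x$, with the graph as a subscript when needed. A \emph{non-neighbor} of $x$ is a vertex outside $N[x]$, and $x$ is \emph{universal} if it has none. The \emph{co-components} of a graph are the components of its complement. Distinct vertices with equal closed neighborhoods are \emph{twins}, and a maximal set of pairwise twins is a \emph{block}.

Suppose $V(G)$ is partitioned into \emph{cells}, each consisting of pairwise twins. The \emph{quotient} of $G$ has the cells as vertices, two cells being adjacent when their members are. Deleting or duplicating an arc keeps a family proper, so $G$ is PCA if and only if the quotient is. The quotient by the blocks is twin-free.

\subsection{Models and ranges}

Consider a circular word that contains, for each vertex $x$ of a set $V$, one \emph{beginning letter} $s_x$ and one \emph{ending letter} $t_x$. A \emph{factor} is a string of consecutive letters, and the \emph{arc} of $x$ is the factor that goes from $s_x$ to $t_x$. The word is a \emph{model} if no arc contains both letters of another vertex. Equivalently, the four letters of any two vertices form, up to exchanging their names, one of the circular \emph{patterns}
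\[
 s_x\,t_x\,s_y\,t_y \qquad\text{or}\qquad s_x\,s_y\,t_x\,t_y .
\]
In the second pattern $x$ and $y$ \emph{alternate}. The word is a model \emph{of} the graph on $V$ whose edges are the alternating pairs. Note that being a model of a given graph is a condition on pairs of vertices.

\begin{theorem}[\cite{Tucker}; see also~\cite{Golumbic}]
Every PCA graph is the intersection graph of a proper family of arcs in which no two arcs share an endpoint or together cover the circle. Hence a graph is PCA if and only if it has a model.
\end{theorem}

Let $M$ be a model. For $X\subseteq V$, the model $M|X$ keeps only the letters of $X$. The \emph{mirror} of a word or factor is obtained by reading it backwards and exchanging $s_x$ with $t_x$ for every $x$. The mirror of $M$ is a model of the same graph.

The \emph{ring} of $M$ is the circular order of the vertices given by their beginning letters. The ending letters give the same order, because unrolling the circle turns the arcs into intervals none of which contains another. In particular, mirroring reverses the ring. We write $x^-$ and $x^+$ for the predecessor and the successor of $x$. A \emph{range} is a set of consecutive vertices of the ring, possibly empty or equal to $V$.

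The vertices that begin in the arc of $x$ form a range starting at $x$, and their arcs all contain $t_x$. Those that end in the arc of $x$ form a range finishing at $x$, and their arcs all contain $s_x$. Therefore \emph{$N[x]$ is a range, and it is the union of two cliques}.

\begin{lemma}\label{lem:between}
Let $x$ and $z$ be adjacent vertices with a common non-neighbor $u$. If $u,x,y,z$ appear in this order in the ring or in its reverse, then
\[
 N[x]\cap N[z]\subseteq N[y]\subseteq N[x]\cup N[z].
\]
\end{lemma}

\begin{proof}
Up to mirroring, the letters appear in the order $s_u\,t_u\,s_x\,s_y\,s_z\,t_x\,t_y\,t_z$. The arc of $y$ is covered by those of $x$ and $z$, which gives the second inclusion. An arc meeting those of $x$ and $z$ but not that of $y$ would contain both letters of $u$, which gives the first.
\end{proof}

Taking $x$ and $z$ to be twins, we obtain the following.

\begin{corollary}\label{cor:twins}
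Every block of non-universal vertices is a range.
\end{corollary}

\subsection{Links, components, and co-components}

The \emph{links} of $M$ are the pairs $\link{x}{x^+}$. Such a link is \emph{broken} if $x^+\notin N[x]$, and \emph{dominating} if its ends have no common non-neighbor. It is \emph{loose} if it is broken or dominating, and \emph{rigid} otherwise. A vertex $w$ \emph{splits} a link when exactly one end of the link is in $N[w]$. Since $N[w]$ is a range, $w$ splits at most two links.

The next lemma says that the graph dictates what the model looks like along a rigid link.

\begin{lemma}\label{lem:stretch}
Let $\link{x}{y}$ be a rigid link. The letters strictly between $s_x$ and $s_y$ are the $t_w$ with $w\in N[x]\setminus N[y]$, and the sets $N[w]$ are nonincreasing under inclusion along them. The letters strictly between $t_x$ and $t_y$ are the $s_w$ with $w\in N[y]\setminus N[x]$, and the sets $N[w]$ are nondecreasing along them.
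\end{lemma}

\begin{proof}
For a common non-neighbor $u$ we have the order $s_u\,t_u\,s_x\,s_y\,t_x\,t_y$, and only ending letters lie between $s_x$ and $s_y$. If $t_w$ is one of them, then $w\in N[x]$. Also $w\notin N[y]$, since the arc of $w$ cannot reach back to $t_y$ without containing both letters of $u$. Conversely, each $w\in N[x]\setminus N[y]$ has a letter in the arc of $x$ and outside the arc of $y$, hence between $s_x$ and $s_y$. If $t_w\,t_{w'}$ is a factor, then the arc of $w'$ contains $t_w$ and thus not $s_w$. Apart from its last letter, it lies inside the arc of $w$, so $N[w']\subseteq N[w]$. The second statement is the first one applied to the mirror.
\end{proof}

Cutting the ring at the broken links divides it into ranges called \emph{runs}. Cutting it instead at the dominating links divides it into \emph{co-runs}.

\begin{lemma}\label{lem:runs}
The runs are the components. A universal vertex is by itself a co-run and a co-component. For any other co-run $X$, the non-neighbors of the vertices of $X$ all lie in one co-run $X^*$, and $X\cup X^*$ is a co-component.
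\end{lemma}

\begin{proof}
Each run is connected. If $x$ and $y$ form the pattern $s_x\,s_y\,t_x\,t_y$, then all the arcs of the range from $x$ to $y$ contain $s_y$, so no link on the way is broken. Thus no edge joins two runs.

Both links at a universal vertex are dominating. If $x$ is not universal, its non-neighbors form a nonempty range in which consecutive vertices have the common non-neighbor $x$. This range therefore lies in one co-run. Consecutive vertices of $X$ share a non-neighbor, so this co-run $X^*$ is the same for all $x\in X$. By symmetry $X^{**}=X$, and hence $X\cup X^*$ is closed under taking non-neighbors. It is connected in the complement, because the ends of a non-dominating link are at distance two there, and some non-edge joins $X$ to $X^*$.
\end{proof}

To treat both decompositions at once, define the \emph{parts} of a graph to be its components if it is disconnected, and its co-components otherwise.

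\begin{corollary}\label{cor:parts}
The ends of a rigid link and the vertices that split it all lie in one part. At most five loose links have an end in a given part.
\end{corollary}

\begin{proof}
The ends of a rigid link share a component and a co-component, and a vertex that splits the link is adjacent to one end and not to the other. In a disconnected graph every loose link is broken, and a run meets at most two broken links. In a connected graph at most one link is broken, and each of the at most two co-runs of a part meets at most two dominating links.
\end{proof}

\section{The data structure}\label{sec:ds}

Each block of the dynamic graph $G$ is stored as a doubly linked list with its size, and each vertex points to its block. We also store a model of the quotient of $G$ by its blocks, which we call the \emph{stored graph}, and a list of the universal vertices of the stored graph. Between updates the stored graph is twin-free. During an update it may have $O(1)$ pairs of twins, so the list always has size $O(1)$.

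Each vertex $x$ of the stored graph points to its two letters, and each letter carries a \emph{label}. The label of $s_x$ consists of a pointer to $x^-$ and two bits that tell whether $\link{x^-}{x}$ is broken and whether it is dominating. The label of $t_x$ holds the same data for $x^+$ and $\link{x}{x^+}$. With this convention, mirroring the model leaves all the labels correct. Moreover, the unordered pair $\{x^-,x^+\}$ can be read in $O(1)$ time.

The letters, read from an arbitrary starting point, are the leaves of a balanced tree with parent pointers. Each node holds a lazy mirror bit and the number of leaves below it. It also records which of the eight \emph{kinds} of letters (beginning or ending, with the two bits of the label) occur below it. By standard techniques~\cite{Tarjan,ST}, the following operations take $O(\log n)$ worst-case time: cutting, concatenating, and mirroring strings; inserting, deleting, and relabeling a letter; finding the position and kind of a letter; and finding the nearest letter of a given kind on either side.

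A nonempty range is represented by its first and last vertices, so Boolean operations on $O(1)$ ranges take $O(\log n)$ time. The range $N[x]$ goes from the first vertex that ends in the arc of $x$ to the last vertex that begins in it. Consequently, $O(\log n)$ time suffices to test whether vertices are adjacent, twins, or universal, to list the links that a vertex splits, and to compute a label from scratch. By Lemma~\ref{lem:runs}, searching for the nearest broken or dominating links yields the component or co-component of a vertex, as at most two ranges, in the same time.

Two vertices of $G$ share a component exactly when their blocks do. Two distinct vertices of $G$ share a co-component exactly when their blocks do and are not universal. Finally, replacing $s_B$ and $t_B$ by $s_{v_1}\cdots s_{v_j}$ and $t_{v_1}\cdots t_{v_j}$, for each block $B=\{v_1,\ldots,v_j\}$, produces a model of $G$. We sum this up as follows.

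\begin{lemma}\label{lem:queries}
The data structure takes $O(n)$ space. It answers connectivity and co-connectivity queries in $O(\log n)$ time, and outputs a model of $G$ in $O(n)$ time.
\end{lemma}

\section{Removal from a model}\label{sec:removal}

Deleting the two letters of a vertex always leaves a model. The work lies in repairing the labels and finding the twins that appear.

The easy case is the deletion of a vertex $z$ that has a twin. The twin is a non-neighbor of the same vertices as $z$, so no new twins or universal vertices appear, and only the labels of $z^-$ and $z^+$ need to be recomputed. Hence \emph{a twin can be deleted in $O(\log n)$ time}.

\begin{lemma}\label{lem:removal}
Let $z$ be a vertex of a twin-free PCA graph $Q$. Then $Q-z$ has at most three pairs of twins. They are disjoint, and $z$ is adjacent to exactly one vertex of each. If $Q$ is the stored graph, then deleting $z$ and finding these pairs takes $O(\log n)$ time.
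\end{lemma}

\begin{proof}
Twins of $Q-z$ differ in their adjacency to $z$, so the blocks of $Q-z$ have at most two vertices. At most one pair of twins is universal. By Corollary~\ref{cor:twins}, every other pair is a link of the remaining model with exactly one end in the range $N(z)$, and there are at most two such links.

Before the deletion, compute the set $D$ formed by $z^-$, $z^+$, and the ends of the links split by $z^-$, $z$, or $z^+$. It has size $O(1)$ and contains the non-universal pairs above.

We claim that $x,x^+\in D$ whenever $z$ is the only common non-neighbor of $x$ and $x^+$. Indeed, $z^-$ and $z^+$ both lie in $N[x]\cup N[x^+]$. If neither splits $\link{x}{x^+}$, then $N[x]$ and $N[x^+]$ are ranges that contain $z^-$ and $z^+$ and avoid $z$. Both then equal $V(Q)\setminus\{z\}$, which is impossible in a twin-free graph.

By the claim, only the labels of vertices in $D$ can change. A vertex $x$ that becomes universal is also in $D$, since $z$ either splits $\link{x}{x^+}$ or is the only common non-neighbor of its ends. So it suffices to relabel $D$, update the list of universal vertices, and look for twins among $D$ and this list.
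\end{proof}

To \emph{discard} $z$ means to delete it and then to delete one vertex of each of these pairs. This takes $O(\log n)$ time, deletes at most four vertices, and leaves a twin-free stored graph.

\section{Extension of a model}\label{sec:extension}

Throughout this section, $M$ is a model of a nonempty twin-free graph $F$, and $H$ is a graph that has $F$ as an induced subgraph. We put $Z=V(H)\setminus V(F)$. The goal is to find a model of $H$, if there is one. Unless we say otherwise, links, ranges, parts, $x^\pm$, and $N[x]$ refer to $M$ and $F$. A vertex $w$ of $H$ splits a link if exactly one end of the link is in $N_H[w]$. For $A\subseteq V(H)$, let
\[
 \partial A=\{\text{ends of the links that are split by some vertex of } A\}.
\]

\subsection{Where to cut}

\begin{lemma}\label{lem:persist}
If $\link{x}{y}$ is a rigid link whose ends are not both in $\partial\partial Z$, then $x$ and $y$ are consecutive in the ring of every model of $H$.
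\end{lemma}

\begin{proof}
Let $u\in V(F)$ be a common non-neighbor of $x$ and $y$. If the statement fails for some model of $H$, then $u,x,w,y$ appear in this order in its ring or in the reverse, for some $w$. By Lemma~\ref{lem:between},
\begin{equation}\label{eq:between}
 N_H[x]\cap N_H[y]\subseteq N_H[w]\subseteq N_H[x]\cup N_H[y].
\end{equation}

Suppose $w\in V(F)$. By \eqref{eq:between}, $w$ is adjacent to $x$ and $y$ but not to $u$. The ring of $M$ has the order $u,x,y,w$ or $u,w,x,y$, and by symmetry we assume the former. Lemma~\ref{lem:between} now gives $N[x]\cap N[w]\subseteq N[y]\subseteq N[x]\cup N[w]$. Together with \eqref{eq:between}, this shows that $N[w]$ and $N[y]$ agree both inside and outside $N[x]$. So $w$ and $y$ are twins in $F$, a contradiction.

Suppose $w\in Z$. The ranges $N[x]$ and $N[y]$ meet and avoid $u$. Hence $C=N[x]\cap N[y]$ and $U=V(F)\setminus(N[x]\cup N[y])$ are nonempty ranges, and the vertices of $F$ that split $\link{x}{y}$ form the two ranges between $C$ and $U$. As $F$ is twin-free, one of these two ranges, say $I$, is nonempty. By \eqref{eq:between}, $w$ is adjacent to all of $C$ and to none of $U$. Walking from $C$ to $U$ through $I$, we thus find a link split by $w$ with an end in $I$. This end belongs to $\partial Z$ and splits $\link{x}{y}$, so $x,y\in\partial\partial Z$, a contradiction.
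\end{proof}

When $F$ is disconnected, a vertex $z\in Z$ \emph{touches} the parts in which it has a neighbor. When $F$ is connected, $z$ \emph{touches} the parts in which it has a non-neighbor.

\begin{lemma}\label{lem:few}
If $H$ is PCA, then each $z\in Z$ touches at most three parts and splits at most $17$ links.
\end{lemma}

\begin{proof}
Let $M'$ be a model of $H$. Since $N_H[z]$ is the union of two cliques, it meets at most two components of $F$. Suppose $z$ has non-neighbors $x_1,\ldots,x_4$ in four different co-components of $F$, with $z,x_1,\ldots,x_4$ in this order in the ring of $M'$. The co-components of $x_2$ and $x_3$ are contained in $N[x_1]\cap N[x_4]$, which by Lemma~\ref{lem:between} is contained in $N[x_2]\cap N[x_3]$. Then $x_2$ and $x_3$ are both universal in $F$, although $F$ is twin-free. This proves the first bound.

A link split by $z$ has an end in a part touched by $z$, so at most $15$ such links are loose, by Corollary~\ref{cor:parts}. By Lemma~\ref{lem:persist} with $H=F$, the ends of every rigid link are consecutive in the ring of $M'|V(F)$. The neighbors of $z$ form a range of that ring, so $z$ splits at most two rigid links.
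\end{proof}

Fix any $k\in V(F)$. Let $K$ be the union of the part of $k$ and the parts touched by vertices of $Z$, and let $R=V(F)\setminus K$. Observe that $H$ has all the edges between $R$ and $K\cup Z$ if $F$ is connected, and none of them otherwise. Let $L$ be the set of vertices of $K$ that are ends of loose links, and put
\[
 S=\{k\}\cup L\cup\partial Z\cup\partial\partial Z .
\]
The vertices of $V(F)\setminus S$ are called \emph{free}. A \emph{piece} is a maximal factor of $M$ made of letters of free vertices. A \emph{candidate} is a circular word obtained by arranging, in any order, the pieces and the individual letters of $S\cup Z$, where each piece may be replaced by its mirror.

\begin{lemma}\label{lem:paste}
If $H$ is PCA, then some candidate is a model of $H$.
\end{lemma}

\begin{proof}
We first choose a model $M'$ of $H$ that contains every two-letter factor of $M$ made of letters of $R$. If $R=\emptyset$, any model will do. Otherwise pick $r\in R$. Write the restriction of some model of $H$ to $K\cup Z\cup\{r\}$ as $s_r\,A_1\,t_r\,A_2$, write $M|(R\cup\{k\})$ as $s_k\,R_1\,t_k\,R_2$, and set
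\[
 M'=A_1\,R_1\,A_2\,R_2 .
\]
Pairs inside $R$ and pairs inside $K\cup Z$ keep their patterns. If $F$ is connected, each $x\in K\cup Z$ has one letter in each $A_i$ and each $y\in R$ has one letter in each $R_i$, so $x$ and $y$ alternate. If $F$ is disconnected, then $A_1$ and $R_1$ are empty, and these vertices form the pattern $s_x\,t_x\,s_y\,t_y$. Thus $M'$ is a model of $H$ with the required factors.

Next we give each free vertex $x$ a sign. If $x\in R$, it is \emph{positive}. If $x\in K$, then both links at $x$ are rigid and $x\notin\partial\partial Z$. By Lemma~\ref{lem:persist}, the three vertices $x^-,x,x^+$ are consecutive in the ring of $M'$. We call $x$ \emph{positive} if they come in this order, and \emph{negative} if they come in the reverse order. Let $M_x$ be $M'$ if $x$ is positive, and the mirror of $M'$ otherwise.

For a free $x\in K$, the two links at $x$ are rigid links of both $M$ and $M_x$, and no vertex of $Z$ splits them. Lemma~\ref{lem:stretch} therefore prescribes the same letters along them in both models. It also prescribes the same order, since inclusions between neighborhoods in $H$ remain valid in $F$, where no two closed neighborhoods are equal. Hence the factors of $M$ from $s_{x^-}$ to $s_{x^+}$ and from $t_{x^-}$ to $t_{x^+}$ are factors of $M_x$. They contain the letters on both sides of $s_x$ and of $t_x$, and by Corollary~\ref{cor:parts} they consist of letters of $K$.

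Now let $ab$ be a two-letter factor of a piece, where $a$ is a letter of $x$ and $b$ is a letter of $y$. By the above, $x$ and $y$ are both in $K$ or both in $R$, and in either case $ab$ is a factor of both $M_x$ and $M_y$. Suppose $x$ and $y$ have opposite signs. Then $x,y\in K$, and $M'$ contains both $ab$ and its mirror $\bar b\bar a$, say
\[
 M'=a\,b\,P\,\bar b\,\bar a\,P' .
\]
As $x$ and $y$ do not alternate, their arcs are disjoint, namely $\bar a\,P'\,a$ and $b\,P\,\bar b$. Every other vertex has one letter in $P$ and one in $P'$, and so it is adjacent to $x$ and $y$. Thus each of $x,y$ is the only non-neighbor of the other. But then $x$ and $x^+$ have no common non-neighbor, although their link is rigid.

Consequently, the vertices that occur in a piece all have the same sign. The piece is a factor of $M'$ if this sign is positive, and its mirror is a factor of $M'$ otherwise. Since the two letters of a free vertex get the same sign, these factors contain each letter of each free vertex exactly once. That is, $M'$ is a candidate.
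\end{proof}

\subsection{How to test a candidate}

Let $T$ consist of $S\cup Z$ and, for each piece, the vertices of its first beginning letter and its first ending letter, when these exist.

\begin{lemma}\label{lem:sample}
A candidate $W$ is a model of $H$ if and only if $W|T$ is a model of $H[T]$.
\end{lemma}

\begin{proof}
Necessity is clear, so assume that $W|T$ is a model of $H[T]$. If $x$ is free and not in $T$, then $s_{x^-}$ precedes $s_x$ in its piece and $t_{x^-}$ precedes $t_x$ in its piece. By repeating this step, every free $x$ reaches a vertex $\hat x\in T$ that begins in the same piece as $x$ and ends in the same piece as $x$. Put $\hat x=x$ for $x\in T$. No vertex of $Z$ splits a link with a free end, so $x$ and $\hat x$ have the same neighbors in $Z$.

Since $\hat x$ has one beginning and one ending letter in $W$, the pieces that hold the letters of a free vertex $x$ are both mirrored or both unmirrored. So $x$ too has one beginning and one ending letter. Note also that if $s_x$ and $t_x$ lie in the same piece, then $s_x$ comes first, as otherwise the arc of $x$ would contain both letters of $k$. It remains to check the pattern in $W$ of two distinct vertices $x$ and $y$.

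\emph{Case 1: no piece contains letters of both.} Then $\hat x\ne\hat y$, and $x,y$ form the same pattern in $W$ as $\hat x,\hat y$. If $x,y\in V(F)$, the same holds in $M$. So, whether or not $x$ or $y$ is in $Z$, we have $xy\in E(H)$ if and only if $\hat x\hat y\in E(H)$. Hence the pattern is correct.

\emph{Case 2: some piece $P$ contains letters of both.} Then $x$ and $y$ occupy at most three pieces, of which all or none are mirrored. Replacing $W$ by its mirror if necessary, assume that none is. If these pieces have the same circular order in $W$ as in $M$, the pattern is unchanged, and thus correct. Otherwise there are exactly three pieces, with $x$ in $P$ and $P_x$ and with $y$ in $P$ and $P_y$, and $W$ exchanges $P_x$ and $P_y$. Then the distinct vertices $\hat x,\hat y\in T\cap V(F)$ alternate in exactly one of $M$ and $W$, contrary to the assumption.
\end{proof}

\subsection{The extension algorithm}

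Algorithm~\ref{alg:extend} puts the previous lemmas together. It also accepts an empty $F$, in which case $S=\emptyset$ and $T=Z$, and only Steps 3--5 are run.

\begin{algorithm}
\caption{Extension of the stored model.}\label{alg:extend}

\textbf{Input:} a twin-free stored graph $F$, a set $Z$ of $O(1)$ new vertices, the graph $H[Z]$, and each set $N_H(z)\cap V(F)$, for $z\in Z$, as a union of $O(1)$ ranges.

\textbf{Output:} if $H$ is PCA, it becomes the stored graph; otherwise, the algorithm rejects.

\begin{enumerate}[\bf 1.]
 \item List the parts touched by each $z\in Z$, and reject as soon as a fourth one is found for the same $z$.
 \item Compute $K$, $S$, the first and last letters of the pieces, and $T$.
 \item Try all the candidates $W$ until $W|T$ is a model of $H[T]$. Reject if none succeeds.
 \item Build $W$ by cutting, mirroring, and concatenating.
 \item Recompute the labels of the letters of $S\cup Z$, and those of the first and last beginning letters and ending letters of each piece. Update the list of universal vertices.
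\end{enumerate}
\end{algorithm}

By Lemmas~\ref{lem:few}, \ref{lem:paste}, and~\ref{lem:sample}, the algorithm rejects exactly when $H$ is not PCA, and otherwise $W$ is a model of $H$. Consider a label that Step~5 skips. It describes a link whose two ends have beginning letters, or ending letters, in a common piece. So the ends are free and remain consecutive in $W$, and the pointer of the label is still correct. Their adjacency is unchanged, and a common non-neighbor in $F$ is one in $H$. If instead the link is dominating in $F$, then its ends, being free, lie in $R$. In that case $F$ is connected, since otherwise $k$ would be a common non-neighbor. So the ends are adjacent to all of $Z$, and the link is still dominating. Thus all the labels are correct.

We turn to the running time. The run of $k$ tells whether $F$ is connected. The neighbors, or non-neighbors, of $z$ outside the parts listed so far form $O(1)$ ranges, and any one of them gives a new touched part. So Step~1 takes $O(\log n)$ time, and after it $K$ is a union of $O(1)$ parts. By Corollary~\ref{cor:parts}, $|L|=O(1)$, and $L$ is found by searching the labels inside the ranges of $K$. The sets $\partial Z$ and $\partial\partial Z$ have size $O(1)$ and are read off the ends of $O(1)$ ranges. Hence there are $O(1)$ pieces and $O(1)$ candidates, and $|T|=O(1)$. Once $M|(T\cap V(F))$ and $H[T]$ are computed, each candidate is tested in $O(1)$ time. Steps 4 and~5 use $O(1)$ tree operations, because a universal vertex of $H$ is either in $Z$ or universal in $F$.

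\begin{lemma}\label{lem:extend}
Algorithm~\ref{alg:extend} is correct and takes $O(\log n)$ time.
\end{lemma}

\section{Fully dynamic recognition of proper circular-arc graphs}\label{sec:dynamic}

Let $G$ be the current graph, $Q$ its quotient by the blocks, and $G'$ the graph after the requested update. All the memory changes made by an update are logged, so a rejected update can be undone within its own time bound.

We need one more small routine. To \emph{absorb} a cell of size $O(1)$, we look for a twin of it in the stored graph. If there is one, we move the vertices of the cell into the twin and delete the cell. By Corollary~\ref{cor:twins}, it is enough to examine the predecessor and successor of the cell and the list of universal vertices. So absorbing takes $O(\log n)$ time.

\subsection{Removal of a vertex}

Take the vertex $v$ out of its block $B$. If $B$ is still nonempty, nothing else changes. Otherwise discard $B$. From each pair of twins given by Lemma~\ref{lem:removal}, delete the block that was adjacent to $v$, after moving its vertices into the other block. Only neighbors of $v$ are moved, so the time is $O(d+\log n)$.

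\subsection{Insertion of a vertex}

Call a block of $G$ \emph{full} if the new vertex $v$ is adjacent to all its vertices, and \emph{partial} if $v$ is adjacent to some but not all. One scan of $N(v)$ finds these blocks in $O(d)$ time. If there is a partial block, then $\{v\}$ is a block of $G'$. Each partial block then yields two blocks of $G'$ that become twins when $\{v\}$ is deleted from the quotient of $G'$. By Lemma~\ref{lem:removal}, we may reject if there are more than three partial blocks.

For each partial block $B$, move $B\cap N(v)$ into a new cell, and let $B\setminus N(v)$ keep the place of $B$ in $Q$. Let $Z$ consist of these new cells and $\{v\}$, let $F=Q$, and let $H$ be the quotient of $G'$ by all the cells. The new cell taken from $B$ has the range $N_Q[B]$ as its neighborhood in $F$. The edges inside $Z$ follow from adjacency tests in $Q$.

The neighbors of $\{v\}$ in $F$ are the full blocks. Reading the two labels of each full block, we list the links split by $\{v\}$ in $O(d)$ time. If there are more than $17$, we reject by Lemma~\ref{lem:few}. Otherwise, sorting them by position expresses the full blocks as a union of $O(1)$ ranges, and we run Algorithm~\ref{alg:extend}. No two cells other than $\{v\}$ are twins in $H$, so absorbing $\{v\}$ restores the partition into blocks. The total time is $O(d+\log n)$.

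\subsection{Insertion and removal of an edge}

Suppose the adjacency between $v$ and $w$ is to be changed, in either direction. Discard the block of $v$, and then the block of $w$ if it is still in the stored graph. This time no vertices are moved, and the deleted blocks are simply set aside. There are at most eight of them, and the remaining graph $F$ is twin-free. When a block is deleted we record its neighborhood, which is a range, and we keep this range up to date during the later deletions. This gives the adjacencies of the deleted blocks to $F$ and to one another in $O(\log n)$ time.

Now take $v$ and $w$ out of their blocks. Let $Z$ consist of $\{v\}$, $\{w\}$, and the deleted blocks that are still nonempty. The update changes only the neighborhoods of $v$ and $w$, so every cell consists of pairwise twins of $G'$. Let $H$ be the resulting quotient of $G'$. The changed edge has both ends in $Z$. Hence $F$ is an induced subgraph of $H$, and each cell of $Z$ has the same neighbors in $F$ as the block it came from. We can therefore run Algorithm~\ref{alg:extend}.

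No two cells other than $\{v\}$ and $\{w\}$ are twins in $H$. To restore the partition into blocks, absorb $\{v\}$ and then the cell containing $w$, which has at most two vertices. The total time is $O(\log n)$.

\medskip

These procedures and Lemma~\ref{lem:queries} prove the main theorem of~\cite{Sou}.

\begin{theorem}\label{thm:main}
There is a deterministic fully dynamic algorithm that recognizes PCA graphs and maintains a model in $O(n)$ space. In the worst case, it inserts or removes an edge in $O(\log n)$ time, and it inserts or removes a vertex of degree $d$ in $O(d+\log n)$ time. It decides in $O(\log n)$ time whether two given vertices belong to the same component, and whether they belong to the same co-component.
\end{theorem}

\section{Further remarks}\label{sec:remarks}

The algorithm of~\cite{Sou} also reports in $O(1)$ time whether $G$ is a proper interval graph, and so can ours. This is the case exactly when $G$ plus an isolated vertex is PCA. After each update, we try to insert an isolated vertex, record the answer, and remove the vertex again, at a cost of $O(\log n)$. When the answer is positive, the stored model leaves a point uncovered, so it is an interval model.

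The procedure for edges does not depend on there being only one edge. By discarding the blocks of all the endpoints, any bounded number of edges can be inserted and removed simultaneously in $O(\log n)$ time, even if the intermediate graphs would not be PCA.

We have made no attempt to reduce the number of candidates, which is an absolute but very large constant. For an implementation, the explicit rules of~\cite{Sou} remain preferable. It would be interesting to know whether a bounded search of this kind can also give the $O(1)$ bounds of~\cite{Sou} for insertion-only and removal-only sequences, where the tree operations used here are too slow.

\end{document}
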